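\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\io}{\mathtt{i}}
\DeclareMathOperator{\spt}{spt}

\title[The scenery flow of self-similar measures]
{The scenery flow of self-similar measures via reverse martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every self-similar measure on $\R^d$ is uniformly
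scaling and generates an ergodic fractal distribution. The proof rests on the
reverse martingale theorem and Birkhoff's ergodic theorem, needs no analysis
of overlaps, and gives a formula for the generated distribution.
\end{abstract}

\maketitle

\section{Introduction}

Much can be learned about a measure by magnifying it around a typical point
and recording what is seen. For a Radon measure $\mu$ on $\R^d$ and
$x\in\spt\mu$, this record is the \emph{scenery} $(\mu_{x,t})_{t\ge0}$, where
\[
\mu_{x,t}(E)=\frac{\mu(x+e^{-t}E)}{\mu(B(x,e^{-t}))}
\]
for Borel subsets $E$ of the closed unit ball. The scenery rarely converges,
so one looks instead at its time averages
\[
\frac1T\int_0^T\delta[\mu_{x,t}]\,dt,\qquad T>0,
\]
where $\delta[\,\cdot\,]$ is a Dirac mass. These form the \emph{scenery flow}
of $\mu$ at $x$, and their accumulation points as $T\to\infty$ are the
\emph{tangent distributions}. Following Gavish \cite{Gavish} and Hochman
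\cite{Hochman}, we say that $\mu$ is \emph{uniformly scaling} and
\emph{generates} $P$ if the averages converge to one and the same $P$ at
$\mu$-almost every $x$. The notion is most useful when $P$ is an \emph{ergodic
fractal distribution} (Definition \ref{def:fd}). It then has consequences for
projections \cite{HS,Hochman}, distance sets \cite{FFS} and normal numbers
\cite{HSeq}.

A probability measure $\mu$ on $\R^d$ is \emph{self-similar} if
\begin{equation}\label{eq:selfsimilar}
\mu=\sum_{i\in\Gamma}p_i\cdot\varphi_i\mu
\end{equation}
for finitely many contracting similarities $\varphi_i$ and a probability
vector $(p_i)_{i\in\Gamma}$ with positive entries. Under the open set
condition, the tangent distributions of such measures were studied by Bandt
and Graf (see \cite{Graf}) and by Gavish \cite{Gavish}. Py\"or\"al\"a
\cite[Theorem 1.1]{Pyorala} proved the following theorem under the weak
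separation condition, which permits overlaps of a restricted kind. B\'ar\'any,
K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} later removed that condition.

\begin{theorem}\label{thm:main}
Every self-similar measure on $\R^d$ is uniformly scaling and generates an
ergodic fractal distribution.
\end{theorem}

Our purpose is to give a simple and self-contained proof of Theorem
\ref{thm:main}, with arbitrary contraction ratios, orthogonal parts and
overlaps.

The idea is as follows. Code a point by the non-negative coordinates of a
two-sided random word $(i_n)_{n\in\Z}$, and use the negative coordinates to
form the magnifications $\varphi_{i_{-1}}^{-1}\cdots\varphi_{i_{-n}}^{-1}\mu$.
If the measures $\varphi_i\mu$ have disjoint supports, then after
normalization these magnifications are eventually constant on every bounded
set. With overlaps, any step may bring new mass close to the point. We show
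that the normalized magnifications converge nevertheless (Proposition
\ref{prop:limit}). To see this, we blur the point by Gaussian noise. Given the
blurred point, the conditional distribution of the noise is the magnified
measure, translated and weighted by a Gaussian. Passing to the next
magnification amounts to applying some $\varphi_i$ to the blurred point and
forgetting $i$. This can only lose information, so the conditional
distributions form a reverse martingale. Its limit is a stationary model for
the scenery, and Birkhoff's theorem gives uniform scaling. The limit is itself
a conditional distribution, and this gives the spatial invariance required of
a fractal distribution.

The earlier proofs that allow overlaps run differently. The one in
\cite{Pyorala} analyses a maximal configuration of overlapping cylinders and
compares the scenery with that of a reference measure along return times. It
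takes the second assertion of the theorem from Hochman's structure theory
\cite[Theorems 1.3 and 1.7]{Hochman}, which says that typical tangent
distributions of any measure are fractal distributions, and that so are their
ergodic components. A shorter argument under weak separation, indicated in
\cite[Section 5]{Pyorala}, derives both assertions from that theory. The proof
in \cite{BKPW} also starts from it. There one finds a uniformly scaling
tangent measure, which is an average of copies of $\mu$, and transfers its
statistics to $\mu$ by dimension and entropy estimates. That method also
covers quasi-Bernoulli measures and self-conformal measures on the line, which
we do not treat. The proof below uses neither the structure theory nor any
notion of dimension or entropy.

The framework we use is not new. The scenery flow is realized as a factor of a
suspension flow in \cite[Section 4]{Hochman} for strongly separated
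self-similar measures. The closest precedent is Hochman's work on
$\times m$-invariant measures \cite[Section 3]{HochmanRigidity}, which
combines a martingale on the two-sided shift with Maker's ergodic theorem
\cite{Maker}; see also \cite{FP}. In that setting the martingale comes from
the nested $m$-adic partitions. Smoothing by independent noise is a familiar
device in the study of self-similar measures \cite{Varju,KK,JS}, and reversing
a random walk from a last exit time, as we do in effect, goes back to Hunt
\cite{Hunt}. What we add is the filtration of Lemma \ref{lem:decreasing},
which replaces the partitions and is insensitive to overlaps.

Section \ref{sec:prelim} fixes notation and describes the suspension flow. In
Section \ref{sec:flow} we state Proposition \ref{prop:limit} and deduce
uniform scaling from it. The proposition is proved in Section
\ref{sec:limit}. In Section \ref{sec:discussion} we verify the second
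assertion of Theorem \ref{thm:main} and write down the generated distribution.

\section{Preliminaries}\label{sec:prelim}

Balls are closed and Euclidean, and $B=B(0,1)$. The space $\cP(Y)$ of Borel
probability measures on a metric space $Y$ carries the weak topology, and
elements of $\cP(\cP(B))$ are called \emph{distributions}. We write $g\nu$ for
the image of $\nu$ under a map $g$, and $f\,d\nu$ for the measure with density
$f$ with respect to $\nu$.

We use three textbook results; see \cite[Chapters 6, 7 and 10]{Kallenberg}.
\begin{itemize}
\item \emph{Disintegration.} A random vector $U\in\R^d$ has a conditional
distribution $\eta$ given any $\sigma$-algebra, and for every Borel set
$\cE\subseteq\cP(\R^d)\times\R^d$,
\begin{equation}\label{eq:disintegration}
\PP\big((\eta,U)\in\cE\big)=\EE\big[\eta\{u:(\eta,u)\in\cE\}\big].
\end{equation}
\item \emph{The reverse martingale theorem.} If $Y$ is bounded and
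$\cF_1\supseteq\cF_2\supseteq\cdots$, then
$\EE[Y\mid\cF_k]\to\EE[Y\mid\bigcap_j\cF_j]$ almost surely.
\item \emph{Birkhoff's theorem.} If $(\Theta_t)$ is an ergodic measurable flow
preserving a probability measure $\PP$ and $f$ is bounded and measurable, then
$\frac1T\int_0^Tf\circ\Theta_t\,dt\to\int f\,d\PP$ almost surely.
\end{itemize}

\subsection{The scenery flow}

Let $T_x(y)=y-x$ and $S_t(y)=e^ty$. For a Radon measure $\nu$ with $\nu(B)>0$,
put $\nu^\square=\nu(B)^{-1}\nu|_B$. Thus $\nu_{x,t}=(S_tT_x\nu)^\square$,
which makes sense for all $x\in\spt\nu$ and $t\in\R$. The maps
$S_t^*\nu=\nu_{0,t}$, $t\ge0$, form a semigroup acting on the measures in
$\cP(B)$ whose support contains the origin.

We say that Radon measures $\nu_n$ converge \emph{projectively} to a non-zero
Radon measure $\nu$ if there are $c_n>0$ such that
$c_n\int f\,d\nu_n\to\int f\,d\nu$ for all $f\in C_c(\R^d)$. The limit is
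unique up to a positive factor, and invertible affine maps respect this
convergence. If in addition $\nu(B)>0$ and $\nu(\partial B)=0$, then
$\nu_n^\square\to\nu^\square$ by the portmanteau theorem.

\subsection{The symbolic space}

From now on $\mu$ is as in \eqref{eq:selfsimilar}. Write
$\varphi_i(x)=L_ix+a_i$ and $L_i=\rho_iR_i$, with $0<\rho_i<1$ and $R_i$
orthogonal. Equip $\Gamma^\Z$ with the left shift $\sigma$ and the Bernoulli
measure $\bar\mu=p^\Z$. For $\io=(i_n)_{n\in\Z}$, let
$\io^-=(\dots,i_{-2},i_{-1})$ and
\[
\pi(\io)=\lim_{n\to\infty}\varphi_{i_0}\circ\dots\circ\varphi_{i_n}(0).
\]
Then $\pi\bar\mu=\mu$, the map $\pi$ takes values in $\spt\mu$, and
\begin{equation}\label{eq:coding}
\pi(\sigma^{-1}\io)=\varphi_{i_{-1}}(\pi(\io)).
\end{equation}

\subsection{The suspension flow}

Let $G$ be the closed subgroup of $O(d)$ generated by the $R_i$, and let $dR$
be its Haar probability measure. The group $H=\{e^sR:s\in\R,\ R\in G\}$ has the
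bi-invariant measure $ds\,dR$. On $X=\Gamma^\Z\times H$, the measure
$m=\bar\mu\times ds\,dR$ is preserved by the bijection
\[
F(\io,A)=(\sigma\io,AL_{i_0}),\qquad
F^{-1}(\io,A)=(\sigma^{-1}\io,AL_{i_{-1}}^{-1}).
\]
It is also preserved by the dilations $e^t(\io,A)=(\io,e^tA)$, which commute
with $F$. For $t\in\R$, put
\[
\Omega_t=\big\{(\io,A)\in X:\ \|A\|<e^t\le\|AL_{i_{-1}}^{-1}\|\big\}.
\]
Then $m(\Omega_t)=\chi:=\sum_ip_i\log(1/\rho_i)$. Along an orbit of $F^{-1}$
the norm $\|A\|$ increases from $0$ to $\infty$, so the orbit of any
$\omega\in X$ meets $\Omega_t$ in exactly one point. We call this point
$\omega_t$. For any $s$ and $t$, the map $\omega\mapsto\omega_t$ is a bijection
from $\Omega_s$ to $\Omega_t$. It preserves $m$, because it agrees with a power
of $F$ on each of countably many Borel pieces.

Our probability space is $\Omega=\Omega_0$ with $\PP=\chi^{-1}m|_\Omega$. The
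law of $\io$ under $\PP$ is equivalent to $\bar\mu$. Since
$e^t\Omega=\Omega_t$, the formula
\[
\Theta_t\omega=(e^t\omega)_0
\]
defines a measurable flow on $\Omega$ that preserves $\PP$. It is a suspension
of the skew product $(\io,R)\mapsto(\sigma\io,RR_{i_0})$, whose ergodicity is
classical \cite{Kakutani}. We include the argument for completeness.

\begin{lemma}\label{lem:ergodic}
The flow $(\Omega,\PP,\Theta)$ is ergodic.
\end{lemma}

\begin{proof}
Let $f$ be bounded and measurable, with $f\circ\Theta_t=f$ almost everywhere
for each $t$. Extend $f$ to $X$ by $f(\omega)=f(\omega_0)$. The extension is
invariant under $F$ and, up to null sets, under each dilation. Hence
$f(\io,e^sR)=g(\io,R)$ almost everywhere, where $g$ is invariant under the skew
product.

Approximate $g$ in $L^2$ by functions $g_n$ of $(R,i_{-n},\dots,i_{n-1})$.
Composing $g_n$ with the $n$th and the $(-n)$th iterate of the skew product,
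we see that $g$ is a limit of functions of $(R,i_0,i_1,\dots)$, and also a
limit of functions of $(R,\io^-)$. By independence, $g$ is a function $h(R)$ of
$R$ alone. Now $\{Q\in G:h(\,\cdot\,Q)=h\text{ in }L^2(G)\}$ is a closed
subgroup containing every $R_i$. It therefore equals $G$, and $h$ is constant.
\end{proof}

\section{The scenery flow}\label{sec:flow}

To each $\omega=(\io,A)\in X$ we attach the measure
\[
\mu^\omega=AT_{\pi(\io)}\mu,
\]
which is $\mu$ centred at $\pi(\io)$ and magnified by $A$. By
\eqref{eq:coding},
\begin{equation}\label{eq:backward}
\mu^{F^{-n}\omega}
=AT_{\pi(\io)}\varphi_{i_{-1}}^{-1}\cdots\varphi_{i_{-n}}^{-1}\mu .
\end{equation}
The following is the key step. It is proved in Section \ref{sec:limit}.

\begin{proposition}\label{prop:limit}
For $\bar\mu$-almost every $\io$, the measures
$T_{\pi(\io)}\varphi_{i_{-1}}^{-1}\cdots\varphi_{i_{-n}}^{-1}\mu$ converge
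projectively, as $n\to\infty$, to a Radon measure $\nu^\io$ with
$0\in\spt\nu^\io$.
\end{proposition}

\subsection{The distribution $P$}

Let $\Sigma$ be the set of words for which the conclusion of Proposition
\ref{prop:limit} holds. For $\omega=(\io,A)\in\Sigma\times H$, put
\[
\Psi(\omega)=(A\nu^\io)^\square .
\]
The set $\Sigma$ and the map $\Psi$ are Borel, since the constants $c_n$ may be
chosen so that the function $\max\{0,1-|y|\}$ has integral one.

By \eqref{eq:backward}, $A\nu^\io$ is the projective limit of
$\mu^{F^{-n}\omega}$. This limit depends only on the orbit of $\omega$, so
$\Sigma\times H$ and $\Psi$ are $F$-invariant. Moreover
$\Psi(e^r\omega)=S_r^*\Psi(\omega)$ for $r\ge0$, and hence
\begin{equation}\label{eq:factor}
\Psi\circ\Theta_r=S_r^*\circ\Psi\qquad(r\ge0).
\end{equation}
We define
\[
P=\Psi\PP .
\]
By \eqref{eq:factor} and Lemma \ref{lem:ergodic}, the distribution $P$ is
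invariant and ergodic under $S^*$. It is also invariant under every $Q\in G$,
because $(\io,A)\mapsto(\io,QA)$ preserves $\PP$ and
$\Psi(\io,QA)=Q\Psi(\io,A)$.

\subsection{Proof of uniform scaling}

We show that $\mu$ generates $P$, using the argument behind Maker's theorem
\cite{Maker}. Each $\nu^\io$ gives mass to at most countably many spheres
centred at the origin, so by Fubini's theorem $(A\nu^\io)(\partial B)=0$ for
$\PP$-almost every $(\io,A)$. Since $\omega_t=F^{-n}\omega$ with $n\to\infty$
as $t\to\infty$, it follows that $(\mu^{\omega_t})^\square\to\Psi(\omega)$
almost surely. Thus, for $f\in C(\cP(B))$, the uniformly bounded functions
\[
D_N(\omega)=\sup_{t\ge N}
\big|f\big((\mu^{\omega_t})^\square\big)-f(\Psi(\omega))\big|
\]
tend to zero almost surely as $N\to\infty$. They are measurable, because
$\omega_t$ takes only the values $F^{-n}\omega$.

For $\omega\in\Omega$, the point $e^t\omega$ lies in $\Omega_t$ and in the
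orbit of $\Theta_t\omega$. Hence $(\Theta_t\omega)_t=e^t\omega$, and
\[
\big|f\big((\mu^{e^t\omega})^\square\big)-f(\Psi(\Theta_t\omega))\big|
\le D_N(\Theta_t\omega)\qquad\text{for }t\ge N.
\]
Birkhoff's theorem, applied to $f\circ\Psi$ and to $D_N$, shows that almost
surely
\[
\limsup_{T\to\infty}
\left|\frac1T\int_0^Tf\big((\mu^{e^t\omega})^\square\big)\,dt-\int f\,dP\right|
\le\int D_N\,d\PP .
\]
Let $N\to\infty$ through the integers, and let $f$ run through a countable
dense set. For $\omega=(\io,e^sR)$ we have
$(\mu^{e^t\omega})^\square=R\mu_{\pi(\io),t+s}$, so we obtain
\[
\frac1T\int_0^T\delta[R\mu_{\pi(\io),t+s}]\,dt\longrightarrow P
\qquad\text{for $\PP$-almost every }(\io,e^sR).
\]
The time shift $s$ does not affect the limit, and $R^{-1}P=P$. Therefore the
scenery flow of $\mu$ at $\pi(\io)$ converges to $P$ for $\bar\mu$-almost every
$\io$. As $\pi\bar\mu=\mu$, this proves the first assertion of Theorem
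\ref{thm:main}. \qed

\section{The limit of the magnifications}\label{sec:limit}

Let $\gamma$ be the standard Gaussian density on $\R^d$. We enlarge
$(\Omega,\PP)$ by an independent random vector $U$ with density $\gamma$, and
keep the symbol $\PP$. For $t\ge0$, write $\omega_t=(\io_t,A_t)$ and set
\[
x_t=\pi(\io_t),\qquad z_t=x_t-A_t^{-1}U .
\]
Thus $z_t$ is the point $x_t$ blurred at a scale comparable to $e^{-t}$. Let
$\cF_t$ be the $\sigma$-algebra generated by the triple $(\io_t^-,A_t,z_t)$.

\begin{lemma}\label{lem:decreasing}
If $t'\ge t$, then $\cF_{t'}\subseteq\cF_t$.
\end{lemma}

\begin{proof}
Let $(\io,A)\in X$, $z=\pi(\io)-A^{-1}U$ and $j=i_{-1}$. Replacing $(\io,A)$ by
$F^{-1}(\io,A)$ deletes the last letter $j$ of $\io^-$ and turns $A$ into
$AL_j^{-1}$. By \eqref{eq:coding}, it turns $z$ into
\[
\varphi_j(\pi(\io))-L_jA^{-1}U=\varphi_j(z).
\]
So the new triple is a Borel function of the old triple $(\io^-,A,z)$. We reach
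$\omega_{t'}$ from $\omega_t$ by repeating this step until the point lies in
$\Omega_{t'}$, and membership of $\Omega_{t'}$ can be read off from
$(\io^-,A)$. Hence the triple at time $t'$ is a Borel function of the triple at
time $t$.
\end{proof}

\begin{lemma}\label{lem:bayes}
The conditional distribution of $U$ given $\cF_t$ is
\[
\eta_t=c_t\,\gamma\,d(A_tT_{z_t}\mu),
\]
where $c_t>0$ is the normalizing factor.
\end{lemma}

\begin{proof}
The law of $\omega_t$ is $\chi^{-1}m|_{\Omega_t}$, and $\Omega_t$ is defined by
a condition on $(\io^-,A)$ alone. Consequently, given $\io_t^-$ and $A_t=A$,
the point $x_t$ has law $\mu$, the vector $U$ has density $\gamma$, and the two
are independent. For Borel functions $f,g\ge0$, the substitution $u=A(x-z)$
gives
\[
\iint f(u)\,g(x-A^{-1}u)\,\gamma(u)\,du\,d\mu(x)
=|\det A|\int g(z)\left(\int f\gamma\,d(AT_z\mu)\right)dz .
\]
Comparing this with the case $f=1$, we see that conditioning further on $z_t=z$
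gives $U$ the law $\gamma\,d(AT_z\mu)$, normalized.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $\varepsilon=\min_i\log(1/\rho_i)$, and let $t\to\infty$ through
$0,\varepsilon,2\varepsilon,\dots$. For each $n$, the set
$\{t:\omega_t=F^{-n}\omega\}$ is a half-open interval of length at least
$\varepsilon$. So $\omega_t$ runs through all of
$\omega,F^{-1}\omega,F^{-2}\omega,\dots$ in order, possibly with repetitions.

Let $\eta$ be the conditional distribution of $U$ given $\bigcap_t\cF_t$. By
Lemmas \ref{lem:decreasing} and \ref{lem:bayes} and the reverse martingale
theorem, for each $g\in C_c(\R^d)$ we have almost surely
\[
\int g\,d\eta_t=\EE[g(U)\mid\cF_t]\longrightarrow\int g\,d\eta .
\]
Since $C_c(\R^d)$ is separable in the supremum norm, almost surely this holds
for all $g$ at once. We may then take $g(y)=f(y-U)/\gamma(y)$ with
$f\in C_c(\R^d)$. As $T_UA_tT_{z_t}=A_tT_{x_t}$, this gives
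\[
c_t\int f\,d\mu^{\omega_t}\longrightarrow\int f\,d(T_U\lambda),
\qquad\text{where }\lambda=\frac1\gamma\,d\eta .
\]
Here $\lambda$ is a Radon measure with the same null sets as $\eta$. By
\eqref{eq:disintegration}, almost surely $U\in\spt\eta$, that is,
$0\in\spt T_U\lambda$.

Thus, almost surely, the measures \eqref{eq:backward} converge projectively to
$T_U\lambda$, and the origin lies in the support of the limit. Applying
$A^{-1}$, we find that $\io\in\Sigma$ almost surely. The law of $\io$ is
equivalent to $\bar\mu$, so $\bar\mu(\Sigma)=1$.
\end{proof}

The proof also identifies the limit: almost surely,
\begin{equation}\label{eq:identify}
\Psi(\omega)=(T_U\lambda)^\square .
\end{equation}

\section{Discussion}\label{sec:discussion}

It remains to check that $P$ is an ergodic fractal distribution. We use the
formulation in \cite{HSeq,Pyorala} of Hochman's definition \cite{Hochman}.

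\begin{definition}\label{def:fd}
A distribution $P$ is \emph{quasi-Palm} if, for every Borel set
$\cA\subseteq\cP(B)$, we have $P(\cA)=1$ exactly when the following holds for
all $r>0$:
\begin{equation}\label{eq:palm}
\text{for $P$-a.e.\ $\nu$,}\quad\nu_{x,r}\in\cA\quad
\text{for $\nu$-a.e.\ $x$ with $B(x,e^{-r})\subseteq B$.}
\end{equation}
An \emph{ergodic fractal distribution} is a quasi-Palm distribution that is
invariant and ergodic under $S^*$.
\end{definition}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}]
Invariance and ergodicity of $P$ were shown in Section \ref{sec:flow}. Fix
$\cA$ and $r>0$. With $\eta$, $\lambda$ and $U$ as in Section \ref{sec:limit},
consider the random set
\[
E=\{u\in\spt\lambda:\ \lambda_{u,r}\notin\cA\}.
\]
The conditions $u\in E$ and $u\in\spt(\eta|_E)$ are Borel in $(\eta,u)$, so
\eqref{eq:disintegration} applies to them. By \eqref{eq:identify}, the measure
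$\lambda_{U,r}=S_r^*\Psi(\omega)$ has law $S_r^*P=P$. Therefore
\begin{equation}\label{eq:mass}
1-P(\cA)=\PP(U\in E)=\EE[\eta(E)].
\end{equation}
Again by \eqref{eq:identify}, and because $\lambda$ and $\eta$ have the same
null sets, condition \eqref{eq:palm} says that
\begin{equation}\label{eq:local}
\eta\big(E\cap B(U,1-e^{-r})\big)=0\quad\text{almost surely.}
\end{equation}

If $P(\cA)=1$, then $\eta(E)=0$ almost surely by \eqref{eq:mass}, and
\eqref{eq:local} follows. Conversely, \eqref{eq:local} implies that
$U\notin\spt(\eta|_E)$ almost surely. The set $E\setminus\spt(\eta|_E)$ is
always $\eta$-null, so by \eqref{eq:disintegration} the point $U$ almost surely
avoids this set too. Hence $\PP(U\in E)=0$, and $P(\cA)=1$ by \eqref{eq:mass}.
\end{proof}

\subsection{A formula for the tangent distribution}

Since $\Psi$ and $m$ are $F$-invariant, we may compute $P$ on
$F^{-1}\Omega=\{(\io,A):1\le\|A\|<1/\rho_{i_0}\}$ instead of $\Omega$. This
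gives
\[
P=\frac1\chi\int_{\Gamma^\Z}\int_G\int_0^{\log(1/\rho_{i_0})}
\delta\big[(R\nu^\io)_{0,s}\big]\,ds\,dR\,d\bar\mu(\io).
\]
Py\"or\"al\"a \cite[Section 5]{Pyorala} asks for a description of the tangent
distribution in an example with overlaps. The formula gives one for every
self-similar measure, although in terms of the almost sure limits $\nu^\io$
rather than in closed form. Together with \eqref{eq:factor}, it shows that
$(P,S^*)$ is a factor of the same suspension flow as under strong separation.
That flow depends only on the probabilities $p_i$ and the linear parts $L_i$.
The translations $a_i$, and hence the overlaps, enter only through the factor
map.

\end{document}
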